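\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large\bf Stable Polynomials and Negative Correlation\\[3pt] in Random Forests}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.5cm
\noindent{\bf Abstract.} {\small Purbhoo has reduced the negative correlation
conjecture for random forests to the existence of a certain matrix and a
stability preserver. He found such a pair for adjacent edges and left the case
of disjoint edges open. We prove that no such pair exists for disjoint edges,
even if an error factor smaller than $842/841$ is allowed. The conjecture says
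that raising the weight of an edge never lowers the probability that two given
vertices are connected. We show that this probability always retains at least
$9/16$ of its value, whereas stability on four vertices alone gives no positive
constant. The conjecture itself remains open.}

\vskip 0.2cm
{\small\noindent{\bf Keywords}: random forest, arboreal gas, negative
correlation, stable polynomial, connection probability

\vskip 0.2cm
\noindent{\bf MR Subject Classifications}: Primary 05C31; Secondary 05C05, 60C05}

\section{Introduction}
Kirchhoff's formula and Rayleigh's monotonicity law imply that any two edges of
a random spanning tree are negatively correlated. The same is expected of random
forests. Let $G$ be a finite graph with edge weights $y_e\geq0$, and put
$$
Z(G)=\sum_F y^F,\qquad y^F=\prod_{e\in F}y_e,
$$
where $F$ runs over the acyclic sets of edges. A conjecture arising in the work
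of Kahn~\cite{Kahn}, Pemantle~\cite{Pem}, Grimmett and Winkler~\cite{GW}, and
Semple and Welsh~\cite{SW} asserts that, for distinct edges $e$ and $f$,
\begin{equation}\label{eq:conj}
Z\cdot\partial_e\partial_fZ\leq\Theta\,\partial_eZ\cdot\partial_fZ
\end{equation}
with $\Theta=1$. Here $\partial_e=\partial/\partial y_e$.

Br\"and\'en and Huh~\cite{BH} proved \eqref{eq:conj} with $\Theta=2$, and Leake
and Li~\cite{LL} obtained $\Theta=4/3$ for uniform forests (see also~\cite{TZ}).
The conjecture holds for the unweighted complete graph~\cite{Gupta} and in
certain regimes of large weights~\cite{CR}.

Recently Purbhoo~\cite{Pur} proved the conjecture whenever $e$ and $f$ are
adjacent. His method uses \emph{stable} polynomials, that is, polynomials which
do not vanish when all variables lie in the open upper half-plane. Let $H$ be the
graph formed by $e$ and $f$, and let $S$ be its vertex set. A \emph{pencil} on
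$S$ is a matrix
$$
A(z)=z_1B_1+\cdots+z_mB_m,
$$
where the $B_j$ are positive semidefinite Hermitian $S\times S$ matrices of rank
one. For a partition $\pi$ of $S$, the matrix $A[\pi]$ is obtained by summing the
rows and the columns of $A$ within each block. The graph $H/\pi$ is obtained by
identifying the vertices of each block. For polynomials with nonnegative
coefficients, write
$$
\alpha y_ey_f+\beta y_e+\gamma y_f+\delta\ \preceq\
\alpha' y_ey_f+\beta' y_e+\gamma' y_f+\delta'
$$
if $\alpha\geq\alpha'$, $\beta\leq\beta'$, $\gamma\leq\gamma'$ and
$\delta\geq\delta'$. By \cite[Lemma 6.1]{Pur}, the conjecture holds in every
graph containing $H$ if there are a pencil $A$ and a linear map
$\Psi\colon\mathbb R[z]\to\mathbb R[y_e,y_f]$ such that
\begin{itemize}
\item[(I)] $\Psi\det(I+A[\pi])\preceq Z(H/\pi)$ for every partition $\pi$ of $S$;
\item[(II)] $\Psi$ sends every stable multiaffine polynomial of degree at most
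$|S|$ with nonnegative coefficients to a stable polynomial or to zero.
\end{itemize}
These conditions do not involve $G$. Purbhoo constructed a pair $(A,\Psi)$ for
adjacent edges. For disjoint edges he found only an approximate solution, and he
left open whether an exact one exists. Our first result settles this question.

\begin{thm}\label{thm:none}
If $e$ and $f$ are vertex-disjoint edges, then no pair $(A,\Psi)$ satisfies
{\rm(I)} and {\rm(II)}. If {\rm(I)} is weakened by dividing the coefficient of
$y_ey_f$ in each $Z(H/\pi)$ by $\Theta\geq1$, then there is still no such pair
for $\Theta<842/841$.
\end{thm}

The obstruction is much larger when it is measured by connection probabilities.
Choose a forest $F$ with probability $y^F/Z$, as in the arboreal gas~\cite{BCHS}.
For a set $W$ of vertices, let $\tau_W$ be the probability that $W$ lies in a
single tree of $F$. If $e=ab$, then $\partial_eZ/Z=1-\tau_{ab}$. So the
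conjecture says that $\tau_{ab}$ is increasing in every edge weight. If one
weight is raised and $\tau_{ab}$ becomes $\tau'_{ab}$, then \eqref{eq:conj} gives
$1-\tau'_{ab}\leq\Theta(1-\tau_{ab})$, which says nothing once
$\tau_{ab}\leq1-1/\Theta$. We prove a bound that applies however small
$\tau_{ab}$ may be.

\begin{thm}\label{thm:mono}
Let $a$ and $b$ be vertices of a weighted graph. If one edge is added, or the
weight of one edge is raised by any amount, then
$$
\tau'_{ab}\geq\tfrac9{16}\,\tau_{ab}.
$$
\end{thm}

Section~2 gives a criterion for the stability of a linear combination of minors.
We use it in Section~3 to prove Theorem~\ref{thm:none}. In Section~4 we show that
the method cannot be repaired by adding inequalities which involve three vertices
at a time. Section~5 contains the proof of Theorem~\ref{thm:mono}, together with
an example showing that stability on four vertices implies no bound of this kind.
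Some questions are collected in Section~6. None of our counterexamples is the
forest measure of a graph, so they do not contradict the conjecture.

\section{A criterion for stability}
A \emph{law} on a finite set $S$ is a probability measure $\mu$ on the partitions
of $S$. We write $\tau_W$ for the probability that $W$ lies in one block. If $S$
is a set of vertices of a weighted graph, then the trees of the random forest
induce a partition of $S$, whose distribution is called the \emph{law of the
graph} on $S$. We say that $\mu$ is \emph{stable} if
$$
\E_\mu\det(I+A(z)[\pi])
$$
is a stable polynomial for every pencil $A$. Purbhoo
\cite[Theorem 4.2 and Lemma 5.1]{Pur} proved that the law of any weighted graph,
on any set of vertices, is stable.

We shall also need a theorem of Br\"and\'en \cite[Theorem 5.6]{Bra}. A nonzero
real multiaffine polynomial $p$ is stable if and only if
\begin{equation}\label{eq:branden}
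\Delta_{jk}p:=\partial_jp\,\partial_kp-p\,\partial_j\partial_kp\geq0
\end{equation}
at all real points, for all $j\neq k$.

Let $n=|S|$. For a complex $n\times n$ matrix $X$, put $\im X=(X-X^*)/2i$, and
let $X_{JK}$ be the submatrix with rows $J$ and columns $K$. A matrix with
$\im X$ positive definite is invertible. We call a polynomial $P(X)$
\emph{matrix stable} if it does not vanish at any such $X$. This property is
preserved by the substitutions $X\mapsto TXT+M$, where $T$ is a positive diagonal
matrix and $M$ is real and symmetric.

Let $\mathcal V_n$ be the real affine space of polynomials
$$
\det X+\sum_{|J|=|K|<n}c_{JK}\det X_{JK},\qquad c_{JK}=c_{KJ}\in\mathbb R,
$$
where the empty minor is $1$. To a partition $\pi$ we attach the matrix $N$ whose
$(j,k)$ entry is $1$ if $j$ and $k$ are distinct elements of one block, and $0$
otherwise. Set
$$
P_\mu(X)=\E_\mu\det(X-N),\qquad p_\mu(x)=P_\mu(\diag x).
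$$
Laplace expansion gives
\begin{equation}\label{eq:laplace}
P_\mu(X)=\sum_{|J|=|K|}(-1)^{|J|}\varepsilon_{JK}\,
\E_\mu[\det N_{JK}]\,\det X_{J^cK^c},
\end{equation}
where $\varepsilon_{JK}=\varepsilon_{KJ}=\pm1$ and $\varepsilon_{JJ}=1$. In
particular $P_\mu\in\mathcal V_n$.

\begin{lem}\label{lem:cayley}
If $P_\mu$ is matrix stable, then $\mu$ is stable. If $\mu$ is stable, then
$p_\mu$ is stable.
\end{lem}
\begin{proof}
Let $C$ be the incidence matrix between $S$ and the blocks of $\pi$. Then
$A[\pi]=C^{\mathsf T}AC$ and $CC^{\mathsf T}=I+N$. Suppose that $\im A$ is
positive definite, and put $X=-A^{-1}-I$. Then $\im X=A^{-1}(\im A)(A^{-1})^*$ is
positive definite, and
\begin{equation}\label{eq:cayley}
\E_\mu\det(I+A[\pi])=\E_\mu\det(I+A+AN)=\det(-A)\,P_\mu(X).
\end{equation}
For the first assertion, apply this to $A(z)+i\epsilon I$ and let
$\epsilon\downarrow0$. The limiting polynomial has constant term $1$, so it is
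stable by Hurwitz's theorem. For the second assertion, take $A=\diag z$ with
$z_j=-1/(x_j+1)$ in \eqref{eq:cayley}.
\end{proof}

Our examples will be perturbations of the polynomial
$$
R(X)=\tfrac12\bigl(\det(X+iI)+\det(X-iI)\bigr).
$$
For $n=4$ it is
\begin{equation}\label{eq:R}
R(X)=\det X-\sum_{|J|=2}\det X_{JJ}+1.
\end{equation}
The next lemma is a matrix form of the classical Hermite--Biehler argument.

\begin{lem}\label{lem:crit}
Let $P\in\mathcal V_n$. If
$$
|P(Y)-R(Y)|<|\det(Y+iI)|
$$
for every Hermitian matrix $Y$, then $P$ is matrix stable.
\end{lem}
\begin{proof}
Let $Y$ be Hermitian and $W$ positive definite. The polynomial
$\phi(s)=\det(Y+sW+iI)$ has degree $n$ and leading coefficient $\det W>0$, and
all its zeros lie in the open lower half-plane. Hence its argument decreases
continuously from $n\pi$ to $0$ as $s$ runs through $\mathbb R$. Let
$s_1<\cdots<s_{n-1}$ be the points at which the argument equals
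$(n-1)\pi,\ldots,\pi$. Then $R(Y+s_jW)=\phi(s_j)$, and the hypothesis shows that
the real number $P(Y+s_jW)$ has sign $(-1)^{n-j}$.

Now $P(Y+sW)$ is a real polynomial of degree $n$ with leading coefficient
$\det W$. It has sign $(-1)^n$ near $-\infty$ and is positive near $+\infty$. So
it has $n$ real zeros, and therefore $P(Y+iW)\neq0$.
\end{proof}

For Hermitian $Y$, the Cauchy--Binet formula gives
$$
\sum_{|J|=|K|}|\det Y_{JK}|^2=\det(I+Y^2)=|\det(Y+iI)|^2.
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\Bigl|\sum c_{JK}\det Y_{JK}\Bigr|
\leq\Bigl(\sum c_{JK}^2\Bigr)^{1/2}|\det(Y+iI)|.
\end{equation}
We have thus obtained a test that can be carried out by hand.

\begin{lem}\label{lem:ball}
Let $P\in\mathcal V_n$ and write $P-R=\sum c_{JK}\det X_{JK}$. If
$\sum c_{JK}^2<1$, then $P$ is matrix stable.
\end{lem}

\section{A stable law with positive correlation}
Let $e=ab$ and $f=cd$ be vertex-disjoint, so that $S=\{a,b,c,d\}$. The four
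partitions
$$
ac|b|d,\qquad ad|b|c,\qquad bc|a|d,\qquad bd|a|c
$$
will be called \emph{mixed}. Let $\mu_0$ be the law given in Table~\ref{t:law}.
All other partitions have probability zero.

\begin{table}[ht]
\caption{The law $\mu_0$.}\label{t:law}
\begin{center}
\begin{tabular}{|l|r|l|}\hline
$\pi$ & $450\,\mu_0(\pi)$ & $Z(H/\pi)$\\ \hline
$a|b|c|d$ & $361$ & $(1+y_e)(1+y_f)$\\ \hline
each mixed partition & $15$ & $(1+y_e)(1+y_f)$\\ \hline
$ab|c|d$ & $14$ & $1+y_f$\\ \hline
$cd|a|b$ & $14$ & $1+y_e$\\ \hline
$ab|cd$ & $1$ & $1$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{prop}\label{prop:law}
The law $\mu_0$ is stable.
\end{prop}
\begin{proof}
Under $\mu_0$, the matrix $N$ is the adjacency matrix of a random matching. Each
of the six pairs is matched with probability $1/30$. The only perfect matching
that occurs is $ab|cd$, with probability $1/450$. The minor $\det N_{JK}$ is
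$\pm1$ if all elements of $J$ are matched and $K$ is the set of their partners,
and it is $0$ otherwise.

Put $P(X)=5^4P_{\mu_0}(X/5)$. In the expansion \eqref{eq:laplace}, this
multiplies the term indexed by $(J,K)$ by $5^{|J|}$. Apart from the term
$\det X$, the nonzero coefficients of $P$ and $R$ are as follows.
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
pairs $(J,K)$ & number & in $P$ & in $R$\\ \hline
$|J|=1$, $K\neq J$ & $12$ & $\pm1/6$ & $0$\\ \hline
$|J|=2$, $K=J$ & $6$ & $-5/6$ & $-1$\\ \hline
$J\in\{ac,ad,bc,bd\}$, $K=J^c$ & $4$ & $\pm1/18$ & $0$\\ \hline
$|J|=3$, $K$ its image under $(ab)(cd)$ & $4$ & $\pm5/18$ & $0$\\ \hline
$J=K=S$ & $1$ & $25/18$ & $1$\\ \hline
\end{tabular}
\end{center}
So the sum of the squares of the coefficients of $P-R$ is
$$
\frac{12}{36}+\frac6{36}+\frac4{324}+\frac{100}{324}+\frac{49}{324}
=\frac{35}{36}<1.
$$
The result follows from Lemmas~\ref{lem:ball} and~\ref{lem:cayley}.
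\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:none}]
Suppose that $(A,\Psi)$ satisfies (II) and the weakened form of (I). Let
$$
Q(z)=450\,\E_{\mu_0}\det(I+A(z)[\pi]).
$$
By Proposition~\ref{prop:law}, $Q$ is stable. We may write
$A(z)[\pi]=V(\diag z)V^*$, where $V$ has at most four rows. Hence
$\det(I+A(z)[\pi])$ is multiaffine of degree at most four, and its coefficients
are principal minors of $V^*V$, which are nonnegative. Thus (II) applies to $Q$.

Summing (I) with the weights in Table~\ref{t:law}, we find that
$\Psi Q=\alpha y_ey_f+\beta y_e+\gamma y_f+\delta$ with
$$
\alpha\geq421/\Theta,\qquad 0\leq\beta,\gamma\leq435,\qquad \delta\geq450.
$$
Since $\Psi Q$ is stable, \eqref{eq:branden} gives $\beta\gamma\geq\alpha\delta$.
Therefore
$$
\Theta\geq\frac{421\cdot450}{435^2}=\frac{842}{841},
$$
which proves both assertions.
\end{proof}

\begin{rmk}
The obstruction does not depend on the linearity of $\Psi$. The law $\mu_0$ is
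stable for all pencils at once, and it violates \eqref{eq:conj} for
$\Theta<842/841$. So it rules out every argument that uses only the stability of
the law of $G-\{e,f\}$ on $S$.
\end{rmk}

\section{Stable laws with the marginals of a graph}
The law $\mu_0$ never puts three vertices in one block, and one might hope to
exclude such examples by inequalities on three vertices. We now show that this is
not enough. For a law $\mu$ on $\{a,b,c,d\}$, let $\Delta(\mu)$ be the Rayleigh
difference $\Delta_{ef}$ of the polynomial $\E_\mu Z(H/\pi)$. Both edges can be
used in $H/\pi$ exactly when neither is a loop and $\pi\notin\{ac|bd,\,ad|bc\}$.
It follows that
\begin{equation}\label{eq:delta}
\Delta(\mu)=\tau_{ab}\tau_{cd}-\mu(abcd)-\mu(ab|cd)+\mu(ac|bd)+\mu(ad|bc).
\end{equation}
The conjecture for disjoint edges says that $\Delta(\mu)\geq0$ for the law of
every graph.

\begin{thm}\label{thm:marg}
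There are a stable law $\nu$ on $\{a,b,c,d\}$ and a weighted graph $G$ such that
$\Delta(\nu)<0$, while $\nu$ agrees with the law of $G$ on every three of the four
vertices.
\end{thm}

A real multiaffine polynomial $p=\sum_Jc_J\prod_{j\in J}x_j$ is \emph{monic} if
$c_S=1$. We call a monic polynomial \emph{strictly stable} if all monic
polynomials sufficiently close to it are stable. Put
$$
\widehat p(X)=\sum_Jc_J\det X_{JJ}.
$$
This is the minor lift of Blekherman, Kummer, Sanyal, Shu and Sun~\cite{BKSSS},
who showed for symmetric matrices that it preserves stability. We need a version
that also allows perturbation by nonprincipal minors. We use the theorem of Lieb
and Sokal \cite[Proposition 2.2]{LS} that if $g$ and $h$ are stable, then
$g(-\partial)h$ is stable or zero.

\begin{lem}\label{lem:lift}
If $p$ is strictly stable, then every element of $\mathcal V_n$ sufficiently
close to $\widehat p$ is matrix stable.
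\end{lem}
\begin{proof}
For monic $q=\sum_Jc_J\prod_{j\in J}x_j$, define
$$
D_q=\sum_Jc_J\prod_{j\notin J}\frac{\partial}{\partial X_{jj}}.
$$
Then $D_q$ maps $\mathcal V_n$ to itself, and $D_q\det=\widehat q$. The square of
each derivative annihilates all minors. So these operators compose like the
elements with constant term $1$ in $\mathbb R[w_1,\ldots,w_n]/(w_1^2,\ldots,w_n^2)$.
In particular they form a group of homeomorphisms of $\mathcal V_n$.

We claim that $D_q$ preserves matrix stability if $q$ is stable. Let
$P\in\mathcal V_n$ be matrix stable, and let $\im X-\eta I$ be positive definite
for some $\eta>0$. The polynomials
$$
g(w)=q(-1/w_1,\ldots,-1/w_n)\prod_j(-w_j),\qquad h(x)=P(X-i\eta I+\diag x)
$$
are stable. The polynomial $g(-\partial)h$ contains the term $x_1\cdots x_n$, so
it is stable by the Lieb--Sokal theorem. Its value at $x=(i\eta,\ldots,i\eta)$ is
$(D_qP)(X)$. This proves the claim.

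Let $r_\epsilon(x)=\epsilon^nR(\epsilon^{-1}\diag x)$, and define the monic
polynomial $q_\epsilon$ by $D_p=D_{q_\epsilon}D_{r_\epsilon}$. As
$\epsilon\to0$, the operator $D_{r_\epsilon}$ tends to the identity, so
$q_\epsilon\to p$. Fix $\epsilon>0$ such that $q_\epsilon$ is stable. By
Lemma~\ref{lem:ball}, the polynomial $\widehat r_\epsilon(X)=\epsilon^nR(X/\epsilon)$
has a neighborhood in $\mathcal V_n$ consisting of matrix stable polynomials. Its
image under $D_{q_\epsilon}$ is such a neighborhood of $\widehat p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marg}]
Let $e_k$ be the $k$-th elementary symmetric polynomial in four variables. Each
Rayleigh difference of $e_4-e_2+3$, as a function of the two remaining variables
$u$ and $v$, equals
$$
u^2+v^2+u^2v^2-2uv+3\geq\tfrac12(1+u^2)(1+v^2),
$$
where we have used $2uv\leq u^2v^2/2+2$. Rayleigh differences of multiaffine
polynomials have degree at most two in each variable. Hence \eqref{eq:branden}
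survives small perturbations, and $e_4-e_2+3$ is strictly stable.

Let $\mu$ be the law of $K_4$ with all edge weights equal to $y$. Then
$$
p_\mu=e_4-\tau_{ab}\,e_2-2\tau_{abc}\,e_1+3\mu(ab|cd)-3\mu(abcd).
$$
As $y\to0$ we have $\tau_{ab}\sim y$, $\tau_{abc}=O(y^2)$, $\mu(ab|cd)\sim y^2$
and $\mu(abcd)=O(y^3)$. So $y^{-2}p_\mu(\sqrt y\,x)$ tends to $e_4-e_2+3$, and we
may fix $y>0$ such that $p_\mu$ is strictly stable.

For $0<t<1$, attach a pendant edge of weight $t/(1-t)$ to each vertex of $K_4$.
Let $\mu_t$ be the law of this graph on its four leaves. The pendant edges occur
independently with probability $t$, so
$$
\E_{\mu_t}\det N_{JK}=t^{|J\cup K|}\,\E_\mu\det N_{JK},\qquad
\Delta(\mu_t)=t^4\Delta(\mu).
$$
Define a signed measure $\omega$ by
$$
\omega(abcd)=1,\qquad \omega(ab|cd)=3,\qquad \omega(ab|c|d)=\omega(cd|a|b)=-2,
$$
with $\omega=-1$ on the four partitions having a block of size three, $\omega=1$
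on the mixed partitions, and $\omega=0$ elsewhere. The total mass of $\omega$ is
zero. So is the mass of the event that any given pair or triple lies in one
block. Hence all marginals of $\omega$ on three vertices vanish.

Put $\nu_t=\mu_t+t^4\omega$. Wherever $\omega$ is negative, $\mu_t$ is at least a
positive constant times $t^3$ as $t\to0$. Thus $\nu_t$ is a law for small $t$,
and it has the required marginals. By \eqref{eq:delta},
$$
\Delta(\nu_t)=t^4(\Delta(\mu)-4)<0.
$$

It remains to check stability. The sum $\sum_\pi\omega(\pi)\det N_{JK}$ vanishes
if $|J\cup K|\leq3$. It also vanishes for $J=K=S$, because $\det N$ equals $-3$
for $abcd$, equals $1$ for $ab|cd$, and is zero when $\pi$ has a singleton. So
the expansion \eqref{eq:laplace} of $t^{-4}P_{\nu_t}(tX)$ has the same principal
terms as that of $P_\mu$, and its other coefficients are
$O(t^{|J\cup K|-|J|})=O(t)$. Consequently $t^{-4}P_{\nu_t}(tX)$ tends to
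$\widehat p_\mu$. By Lemmas~\ref{lem:lift} and~\ref{lem:cayley}, $\nu_t$ is stable
for small $t$.
\end{proof}

\section{Connection probabilities}
To prove Theorem~\ref{thm:mono} we apply Purbhoo's results along whole paths of
the graph, and not only at the four given vertices. For a nonempty set $U$ of
vertices, let $G/U$ be the graph in which $U$ is identified to one vertex, and
put $\zeta(U)=Z(G/U)$. This is the total weight of the forests of $G$ in which
the vertices of $U$ lie in distinct trees. We use the same letter for a subtree
$\gamma$ of $G$ and for its vertex set. The forests containing $\gamma$ then have
total weight $y^\gamma\zeta(\gamma)$.

\begin{lem}\label{lem:sub}
If $U\cap W\neq\emptyset$, then
$\zeta(U\cup W)\,\zeta(U\cap W)\leq\zeta(U)\,\zeta(W)$.
\end{lem}
\begin{proof}
Let $V$ be a nonempty set of vertices, and let $u,v\notin V$ be distinct. In
$G/V$, join the merged vertex to $u$ and to $v$ by new edges of weight zero. For
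these adjacent edges, \eqref{eq:conj} holds with $\Theta=1$ by
\cite[Theorem 1.2]{Pur}. It reads
$$
\zeta(V)\,\zeta(V\cup\{u,v\})\leq\zeta(V\cup\{u\})\,\zeta(V\cup\{v\}).
$$
Thus $\zeta(V\cup\{u\})/\zeta(V)$ decreases as $V$ grows. Now add the elements of
$U\setminus W$ one at a time to $W$ and to $U\cap W$, and multiply the resulting
inequalities.
\end{proof}

\begin{lem}\label{lem:three}
Let $a,b,c,d$ be distinct vertices of a weighted graph, with law $\mu$. Let $W$
be a set of vertices, let $w\in W$, and let $v\notin W$. Then
\begin{align}
\tau_{abc}^2&\leq\tau_{ab}\,\tau_{ac}\,\tau_{bc},\label{eq:upper}\\
\tau_{W\cup\{v\}}&\geq\tau_W\,\tau_{vw},\label{eq:lower}\\
(1-\tau_{cd})\,\mu(ab|cd)&\leq\tau_{cd}\,\mu(ab|c|d).\label{eq:paths}
\end{align}
Each inequality requires only the vertices that appear in it.
\end{lem}
\begin{proof}
The law of the graph on $\{a,b,c\}$ is stable. By Lemma~\ref{lem:cayley}, so is
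the polynomial
$$
x_ax_bx_c-\tau_{bc}x_a-\tau_{ac}x_b-\tau_{ab}x_c-2\tau_{abc}.
$$
Its Rayleigh difference in $x_a$ and $x_b$ is
$\tau_{ab}x_c^2+2\tau_{abc}x_c+\tau_{ac}\tau_{bc}$. This is nonnegative for all
real $x_c$, which gives \eqref{eq:upper}.

The event that $W$ lies in one tree is the disjoint union of the events
$\gamma\subseteq F$, where $\gamma$ runs over the minimal subtrees containing
$W$. Condition on one of these events. If $v\in\gamma$, then $v$ is connected to
$W$. Otherwise $v$ fails to be connected to $W$ with probability
$$
\frac{\zeta(\gamma\cup\{v\})}{\zeta(\gamma)}
\leq\frac{\zeta(\{v,w\})}{\zeta(\{w\})}=1-\tau_{vw},
$$
by Lemma~\ref{lem:sub}. This proves \eqref{eq:lower}.

Finally, let $\gamma$ run over the paths from $a$ to $b$ avoiding $c$ and $d$,
and let $\gamma'$ run over the paths from $c$ to $d$. By Lemma~\ref{lem:sub},
\begin{align*}
Z\mu(ab|cd)&=\sum_{\gamma\cap\gamma'=\emptyset}y^\gamma y^{\gamma'}
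\zeta(\gamma\cup\gamma')\\
&\leq\sum_\gamma y^\gamma\zeta(\gamma\cup\{c,d\})
\sum_{\gamma'}\frac{y^{\gamma'}\zeta(\gamma')}{\zeta(\{c,d\})}
=Z\mu(ab|c|d)\,\frac{\tau_{cd}}{1-\tau_{cd}},
\end{align*}
which is \eqref{eq:paths}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Let the edge in question be $cd$. We may assume that $a\neq b$, $c\neq d$ and
$\tau_{ab}>0$. Let $\tau^*$ denote connection probabilities in $G^*=G/\{c,d\}$,
and call the merged vertex $o$. Raising a weight has the same effect on
connections as adding a parallel edge. Conditioning on whether the new edge
occurs, we see that $\tau'_{ab}$ is a convex combination of $\tau_{ab}$ and
$\tau^*_{ab}$. So it suffices to show that $\tau^*_{ab}\geq\frac9{16}\tau_{ab}$.
If $\{a,b\}=\{c,d\}$, this is trivial. If the two pairs share one vertex, then
$\tau^*_{ab}\geq\tau_{ab}$ by Lemma~\ref{lem:sub}. We therefore assume that the
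four vertices are distinct.

Put $\rho=\sqrt{\tau_{cd}}<1$, and let
$$
L=\tau_{abc}+\tau_{abd}-\tau_{abcd}
$$
be the probability that one tree contains $a$, $b$ and at least one of $c,d$. The
random forest of $G^*$ is the random forest of $G$ conditioned to separate $c$
from $d$. Hence \eqref{eq:paths} gives
\begin{equation}\label{eq:away}
\tau^*_{ab}-\tau^*_{abo}=\frac{\mu(ab|c|d)}{1-\rho^2}
\geq\mu(ab|c|d)+\mu(ab|cd)=\tau_{ab}-L.
\end{equation}

We next bound $\tau^*_{abo}$ from below. By \eqref{eq:upper},
$2\tau_{acd}\leq\rho(\tau_{ac}+\tau_{ad})$, and so
$$
\tau^*_{ao}=\frac{\tau_{ac}+\tau_{ad}-2\tau_{acd}}{1-\rho^2}
\geq\frac{\tau_{ac}+\tau_{ad}}{1+\rho}.
$$
The same holds with $b$ in place of $a$. Apply \eqref{eq:lower} in $G^*$, then
the Cauchy--Schwarz inequality, and then \eqref{eq:upper} again. We obtain
$$
\tau^*_{abo}\geq\tau^*_{ao}\tau^*_{bo}
\geq\frac{\bigl(\sqrt{\tau_{ac}\tau_{bc}}+\sqrt{\tau_{ad}\tau_{bd}}\bigr)^2}
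{(1+\rho)^2}
\geq\frac{(\tau_{abc}+\tau_{abd})^2}{(1+\rho)^2\,\tau_{ab}}.
$$
On the other hand, \eqref{eq:lower} in $G$ shows that
$\tau_{abcd}\geq\rho^2\max(\tau_{abc},\tau_{abd})$. Thus
$L\leq(1-\rho^2/2)(\tau_{abc}+\tau_{abd})$, and
\begin{equation}\label{eq:through}
\tau^*_{abo}\geq\frac{L^2}{k(\rho)^2\,\tau_{ab}},\qquad
k(\rho)=(1+\rho)\Bigl(1-\frac{\rho^2}2\Bigr).
\end{equation}
We have $k(1/2)=21/16$, $k'(1/2)=1/8$ and $k''\leq-1$ on $[0,1]$. By Taylor's
formula, $0<k(\rho)\leq21/16+1/128$, and so $k(\rho)^2<7/4$. Adding
\eqref{eq:away} and \eqref{eq:through}, and writing $s=L/\tau_{ab}$, we conclude
that
\[
\frac{\tau^*_{ab}}{\tau_{ab}}\geq1-s+\frac47s^2
=\frac9{16}+\frac47\Bigl(s-\frac78\Bigr)^2\geq\frac9{16}.\qedhere
\]
\end{proof}

The quantity $\tau^*_{ab}$ makes sense for any law on $\{a,b,c,d\}$ with
$\tau_{cd}<1$. We condition on $c$ and $d$ lying in different blocks, merge these
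two blocks, and take the probability that $a$ and $b$ then lie in one block. In
this generality Theorem~\ref{thm:mono} fails for every positive constant.

\begin{thm}\label{thm:zero}
For every $\kappa>0$ there is a stable law on $\{a,b,c,d\}$ such that
$\tau_{cd}=1/2$ and $\tau^*_{ab}<\kappa\,\tau_{ab}$.
\end{thm}
\begin{proof}
Fix $\sigma\in(1/2,1)$ with $2(1-\sigma)<\kappa$. For small $\epsilon>0$, put
$$
\mu(ab|cd)=\sigma\epsilon^2,\qquad \mu(ab|c|d)=(1-\sigma)\epsilon^2,\qquad
\mu(cd|a|b)=\tfrac12-\sigma\epsilon^2.
$$
Give each mixed partition probability $\epsilon/2$, and give the remaining mass
to $a|b|c|d$. Then $\tau_{cd}=1/2$, $\tau_{ab}=\epsilon^2$ and
$\tau^*_{ab}=2(1-\sigma)\epsilon^2$. We must show that $\mu$ is stable when
$\epsilon$ is small.

Let $T=\diag(\epsilon,\epsilon,1/2,1/2)^{1/2}$. Let $M$ have the entry $1/2$ in
positions $(c,d)$ and $(d,c)$, and zeros elsewhere. Put
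$\widetilde N=T^{-1}(N-M)T^{-1}$ and
$$
P_\epsilon(X)=(\det T)^{-2}P_\mu(TXT+M)=\E_\mu\det(X-\widetilde N).
$$
The entry $\widetilde N_{cd}$ is $1$ if $c$ and $d$ lie in one block, and $-1$
otherwise. As $\epsilon\to0$, the contributions to $P_\epsilon$ have the
following limits.
\begin{itemize}
\item The partitions $cd|a|b$ and $a|b|c|d$ each have limiting probability $1/2$.
The terms linear in $\widetilde N_{cd}$ cancel, leaving $\det X-\det X_{JJ}$ with
$J=\{a,b\}$.
\item The partition $ac|b|d$ has probability $\epsilon/2$, and
$\widetilde N_{ac}=\sqrt{2/\epsilon}$. Only the term quadratic in this entry
survives, and it gives $-\det X_{JJ}$ with $J=\{b,d\}$. The other mixed
partitions are treated in the same way.
\item The partitions $ab|cd$ and $ab|c|d$ have total probability $\epsilon^2$,
and $\widetilde N_{ab}=1/\epsilon$. Again only the quadratic term survives. The
conditional mean of $\widetilde N_{cd}$ is $2\sigma-1$, so we get
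$-\det X_{JJ}-(2\sigma-1)(X_{cd}+X_{dc})+1$ with $J=\{c,d\}$.
\end{itemize}
Comparing with \eqref{eq:R}, we see that $P_\epsilon$ converges in $\mathcal V_4$
to
$$
R(X)-(2\sigma-1)(X_{cd}+X_{dc}).
$$

Let $Y$ be Hermitian, with largest eigenvalue $\lambda$ and smallest eigenvalue
$\lambda'$. The number $Y_{cd}+Y_{dc}$ is the difference of two values of $v^*Yv$
at unit vectors, namely those with $v_c=1/\sqrt2$ and $v_d=\pm1/\sqrt2$.
Therefore
$$
|Y_{cd}+Y_{dc}|\leq\lambda-\lambda'
\leq\sqrt{(1+\lambda^2)(1+\lambda'^2)}\leq|\det(Y+iI)|.
$$
Together with \eqref{eq:cs}, this yields
$$
|P_\epsilon(Y)-R(Y)|\leq(2\sigma-1+o(1))\,|\det(Y+iI)|
$$
uniformly in $Y$. Since $2\sigma-1<1$, Lemmas~\ref{lem:crit} and~\ref{lem:cayley}
show that $\mu$ is stable for small $\epsilon$.
\end{proof}

\section{Open problems}
The main problem is still the conjecture itself, which asks that $9/16$ be
replaced by $1$ in Theorem~\ref{thm:mono}. By Theorem~\ref{thm:marg}, a proof
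needs some property of graphs on four or more vertices besides the stability of
the law on the ends of $e$ and $f$. Inequality \eqref{eq:paths} is a property of
this kind. Which others hold?

A second question is to find the least $\Theta$ for which $\E_\mu Z(H/\pi)$
satisfies \eqref{eq:conj} for all stable laws $\mu$. Our lower bound $842/841$
comes from an example chosen to be easy to check, and we do not expect it to be
sharp.

Lastly, let $c_m$ be the best constant in Theorem~\ref{thm:mono} when $m$ weights
are raised. Our result gives $c_m\geq(9/16)^m$. Connection probabilities multiply
when graphs are joined in series, so $c_m\leq c_1^m$. Hence any subexponential
lower bound for $c_m$ would prove the conjecture. Can decompositions along paths
provide one?

\end{document}
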